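\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\uin}{u^{\mathrm{in}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A short proof of non-uniqueness in law]{A short proof of non-uniqueness in law for the stochastic Navier--Stokes equations up to the Lions exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yamazaki (2020, arXiv:2006.11861) proved that uniqueness in law fails for the three-dimensional Navier--Stokes equations with diffusion $(-\Delta)^m$, $\frac{13}{20}<m<\frac54$, under additive or linear multiplicative noise. We give a short, self-contained proof. The amplitudes in the convex integration are truncated at a deterministic height. A single pathwise iteration then treats both noises and produces global adapted solutions with moments of every order. The proof covers all $0<m<\frac54$ and all smooth initial data.
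\end{abstract}

\maketitle

\section{Introduction}

Lions \cite{L69} showed that the finite-energy solutions of Leray \cite{L34} become unique in three dimensions if the Laplacian is replaced by $(-\Delta)^m$ with $m\ge\frac54$. Below this exponent, weak solutions in $C_tL^2_x$ are not unique. The method that shows this is convex integration, which goes back to Nash \cite{N54} and was brought to fluid dynamics by De Lellis and Sz\'ekelyhidi (see \cite{DS13} and the survey \cite{BV19b}). Buckmaster and Vicol \cite{BV19a} settled the case $m=1$. Luo and Titi \cite{LT20} and Buckmaster, Colombo and Vicol \cite{BCV18} reached every $m\in[1,\frac54)$, the latter authors by means of intermittent jets.

We are concerned with the stochastic equations
\begin{equation}\label{SNS}
du+\big((-\Delta)^m u+\dv(u\otimes u)+\nabla\pi\big)\,dt=G(u)\,dB,\qquad \dv u=0,
\end{equation}
on $\T^3=(\R/2\pi\Z)^3$. Hofmanov\'a, Zhu and Zhu \cite{HZZ19} proved non-uniqueness in law for $m=1$, and Yamazaki \cite{Y22} extended their argument to $\frac{13}{20}<m<\frac54$. In both papers a solution is first built up to a stopping time, by a separate scheme for each type of noise. Its law is then continued by a measurable family of martingale solutions and compared with a Galerkin solution.

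Later works avoid this continuation when the noise is additive. Chen, Dong and Zhu \cite{CDZ22} and Hofmanov\'a, Zhu and Zhu \cite{HZZ22} put expectations into the inductive estimates. Since the equation is quadratic, each step then calls for higher moments of the previous one, and for an $H^\gamma$ bound their growth has to be tracked. Cao, Zeng and Zhang \cite{CaZZ24} take this route for large $m$, in weaker spaces. Cheskidov, Zeng and Zhang \cite{CZZ24} obtain solutions with continuous energy from arbitrary $L^2$ data when $m=1$, and indicate the changes needed for $m\in[1,\frac54)$. Closest to our approach is the work of L\"u and Zhu \cite{LZ24} on the Euler equations. They cut off the noise at each step and propagate pathwise bounds together with finitely many moments.

Here we leave the noise untouched and truncate the amplitudes of the perturbation instead. The derivatives of the iterates then have deterministic bounds, and this is the only inductive estimate. The error after each step is bounded, for every path and at all times, by a small deterministic number times a \emph{fixed} power of a norm of the noise. No expectation is taken until the iteration is over.

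\section{Statement of main results}

Throughout, $m\in(0,\frac54)$, and $\gamma\in(0,1)$ is a constant depending only on $m$, fixed in Subsection \ref{sec:iteration}. The noise $B$ lives on a probability space $(\Omega,\mathcal F,\mathbf P)$, and $(\mathcal F_t)_{t\ge0}$ is its completed right-continuous filtration. The initial datum $\uin$ is any deterministic, smooth, divergence-free vector field. Global solutions and martingale solutions are defined in Section \ref{sec:prelim}.

\subsection{The case of additive noise}
Let $G$ be a Hilbert--Schmidt operator into the space $L^2_\sigma$ of divergence-free $L^2$ fields, and let $B$ be a $GG^*$-Wiener process. The equation is
\begin{equation}\label{add}
du+\big((-\Delta)^m u+\dv(u\otimes u)+\nabla\pi\big)\,dt=dB,\qquad \dv u=0,
\end{equation}
and we assume that
\begin{equation}\label{trace}
\Tr\big((-\Delta)^{\frac52-m}GG^*\big)<\infty .
\end{equation}

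\begin{theorem}\label{T1}
Assume \eqref{trace}, and let $T>0$, $K>1$ and $\iota\in(0,1)$. There are a global solution $u$ of \eqref{add} starting from $\uin$ and an a.s. positive stopping time $\mathfrak t$ such that
\begin{equation}\label{bounded}
\mathbf P(\mathfrak t\ge T)>\iota,\qquad \operatorname*{ess\,sup}_{\omega\in\Omega}\ \sup_{t\in[0,\mathfrak t]}\|u(t)\|_{H^\gamma}<\infty,
\end{equation}
and, on $\{\mathfrak t\ge T\}$,
\begin{equation}\label{growth1}
\|u(T)\|_{L^2}>K\|\uin\|_{L^2}+K\big(T\Tr(GG^*)\big)^{\frac12}.
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
Assume \eqref{trace}, and let $T>0$. Then \eqref{add} has infinitely many global solutions starting from $\uin$ whose laws are martingale solutions and differ pairwise on $[0,T]$. In particular, uniqueness in law fails on $[0,\infty)$ and on every $[0,T]$.
\end{theorem}

\subsection{The case of linear multiplicative noise}
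Now $B$ is a real Wiener process, and the equation, in It\^o form, is
\begin{equation}\label{mult}
du+\big((-\Delta)^m u+\dv(u\otimes u)+\nabla\pi\big)\,dt=u\,dB,\qquad \dv u=0.
\end{equation}

\begin{theorem}\label{T3}
Let $T>0$, $K>1$ and $\iota\in(0,1)$. There are a global solution $u$ of \eqref{mult} starting from $\uin$ and an a.s. positive stopping time $\mathfrak t$ such that \eqref{bounded} holds and, on $\{\mathfrak t\ge T\}$,
\begin{equation}\label{growth2}
\|u(T)\|_{L^2}>Ke^{\frac T2}\|\uin\|_{L^2}.
\end{equation}
\end{theorem}

\begin{theorem}\label{T4}
The conclusions of Theorem \ref{T2} hold for \eqref{mult}.
\end{theorem}

\begin{remark}
These statements contain Theorems 2.1--2.4 of \cite{Y22}. There $m>\frac{13}{20}$, the exponent in \eqref{trace} is slightly larger, the initial datum is produced by the construction, and the adapted solution is built only up to $\mathfrak t$. As in \cite{Y22}, nothing is claimed about Leray--Hopf solutions. For additive noise and $m=1$, the papers \cite{HZZ22,CZZ24} allow rougher noise than \eqref{trace}; we do not pursue this.
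\end{remark}

\begin{remark}
Compared with \cite{HZZ19,Y22}, the proof uses one scheme instead of two. It needs no existence or stability theory for martingale solutions, no concatenation of laws, no Galerkin solution and no theorem of Cherny. Compared with \cite{CDZ22,HZZ22,CZZ24,LZ24}, the induction contains no moments and no energy profile. The deterministic step is also shorter, for three reasons.
\begin{enumerate}
\item We iterate the velocity alone and measure its residual in $W^{-1,p}$. The Leray projection replaces the incompressibility corrector, and Poincar\'e's inequality replaces the decorrelation and inverse divergence lemmas.
\item We take square roots first and mollify afterwards. A linear decomposition of the stress then suffices, and no composite function is ever differentiated.
\item The equation is not mollified, so no commutators arise.
\end{enumerate}
\end{remark}

\begin{remark}
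The following ideas are borrowed. The jets come from \cite{BCV18}, and the temporal corrector from \cite{BV19a,BCV18}. The decomposition of the stress into rank-one matrices goes back to \cite{N54,DS13}. Mollifying the stress without mollifying the equation is done in \cite{BDIS15}, and averaging over periodic cells underlies the improved H\"older inequalities of \cite{BV19a,MS18}. The two changes of variables and the one-sided mollifier are as in \cite{HZZ19}. Solutions are told apart by their closeness to prescribed fields in \cite{CDZ22,CaZZ24}, and an initial stress vanishing at $t=0$ is used in \cite{CZZ24}. Our contribution is the truncation of the amplitudes, together with the arrangement of the argument that it permits.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

We write $A=(-\Delta)^m$, $\langle\cdot,\cdot\rangle$ for the $L^2(\T^3)$ pairing, and $\|\cdot\|_r$ for the norm of $L^r(\T^3)$. The norm of the Bessel potential space $W^{s,r}(\T^3)$ is $\|\cdot\|_{s,r}$, and $H^s=W^{s,2}$. The norm $\|\cdot\|_{C^k}$ is the supremum over space and time of all space-time derivatives of order at most $k$. H\"older norms include the supremum norm. For $\xi\in\R^3$ we put $\partial_\xi=\xi\cdot\nabla$. The operator
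\[
\PP f=f-(2\pi)^{-3}\int_{\T^3}f\,dx-\nabla\Delta^{-1}\dv f
\]
projects onto divergence-free fields of mean zero. The classical facts we use are listed as (F1)--(F4) in Subsection \ref{sec:past}.

\begin{define}\label{def:global}
A \emph{global solution} of \eqref{add} or \eqref{mult} is an $(\mathcal F_t)$-adapted process $u$ with paths in $C([0,\infty);H^\gamma\cap L^2_\sigma)$ and the following two properties. First, $\sup_{[0,t]}\|u\|_{H^\gamma}$ has moments of every order for each $t$. Second, for every smooth divergence-free $\varphi$, the process
\[
M^\varphi_t(u)=\langle u(t)-u(0),\varphi\rangle+\int_0^t\langle Au+\dv(u\otimes u),\varphi\rangle\,d\tau
\]
equals $\langle B_t,\varphi\rangle$ in the case of \eqref{add}, and $\int_0^t\langle u,\varphi\rangle\,dB$ in the case of \eqref{mult}.
\end{define}

Let $\mathsf u$ be the canonical process on $C([0,\infty);H^{-3})\cap L^\infty_{\rm loc}([0,\infty);L^2_\sigma)$, and let $(\mathcal B_t)$ be its right-continuous filtration. The next notion is that of \cite[Definition 4.1]{Y22}.

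\begin{define}\label{def:mart}
A probability measure $P$ on this space is a \emph{martingale solution} starting from $\uin$ if:
\begin{enumerate}
\item[(M1)] $\mathsf u(0)=\uin$ $P$-a.s.;
\item[(M2)] each $M^\varphi(\mathsf u)$ is a continuous square-integrable $(\mathcal B_t)$-martingale, with quadratic variation $t\|G^*\varphi\|^2$ for \eqref{add} and $\int_0^t\langle\mathsf u,\varphi\rangle^2d\tau$ for \eqref{mult};
\item[(M3)] for all $t\geq0$ and $k\in\mathbb N$ there is a constant $C_{t,k}$ with
\[
\mathbf E^P\Big[\sup_{[0,t]}\|\mathsf u\|_2^{2k}+\int_0^t\|\mathsf u\|_{H^\gamma}^2\,d\tau\Big]\le C_{t,k}\big(1+\|\uin\|_2^{2k}\big).
\]
\end{enumerate}
\end{define}

The law of a global solution $u$ starting from $\uin$ is a martingale solution. Indeed, (M1) and (M3) are immediate. Both $M^\varphi(u)$ and its square minus the stated quadratic variation are $(\mathcal F_t)$-martingales, and both are non-anticipating functionals of $u$. Since $u^{-1}(\mathcal B_t)\subset\bigcap_{\tau>t}\mathcal F_\tau=\mathcal F_t$, this gives (M2). For the same reason, the joint law of $(u,B)$ is a probabilistically weak solution in the sense of \cite[Definition 5.1]{Y22}.

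\section{Proof for both types of noise}

Define a pair of adapted processes by
\[
(z(t),\Theta(t))=
\begin{cases}
\big(\int_0^te^{-(t-\tau)A}\,dB_\tau,\ 1\big)&\text{for \eqref{add}},\\[3pt]
\big(0,\ e^{B_t-t/2}\big)&\text{for \eqref{mult}}.
\end{cases}
\]
In both cases $z(0)=0$ and $\Theta(0)=1$. We look for $u$ in the form $u=\Theta(v+z)$, where $v$ annihilates the \emph{residual}
\begin{equation}\label{F}
F(v)=\partial_tv+Av+\Theta\,\PP\dv\big((v+z)\otimes(v+z)\big).
\end{equation}
The noise enters the estimates only through the non-decreasing process
\[
Z_t=\|z\|_{C^{1/6}([0,t];H^2)}+\|\Theta\|_{C^{1/6}([0,t])}+\|\Theta^{-1}\|_{C^{1/6}([0,t])}\ \ge 1 .
\]

\begin{lemma}\label{noise}
For every $t\ge0$, $Z_t$ has moments of every order.
\end{lemma}

The proof is in Subsection \ref{sec:noise}. After a change on a null set, $Z_t(\omega)<\infty$ for all $t$ and $\omega$. Put $\eta(x)=(4\pi^3)^{-1/2}(\sin x_3,0,0)$. This field is divergence-free, has mean zero, and satisfies $\|\eta\|_2=1$ and $\|\eta\|_\infty\le1$.

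\begin{proposition}\label{pathwise}
Let $T>0$ and $\kappa\in\R$. There is an adapted process $v$ with paths in $C([0,\infty);H^\gamma\cap L^2_\sigma)$ and $v(0)=\uin$ such that, for all $\omega$, all $t\ge0$ and all smooth divergence-free $\varphi$,
\begin{equation}\label{weak}
\langle v(t)-v(0),\varphi\rangle+\int_0^t\big\langle Av+\Theta\dv\big((v+z)\otimes(v+z)\big),\varphi\big\rangle\,d\tau=0 .
\end{equation}
Moreover, for all $\omega$ and $t$, and with a deterministic constant $C$,
\begin{equation}\label{vbounds}
\|v(t)\|_{H^\gamma}\le CZ_t^4,\qquad |\langle v(T),\eta\rangle-\kappa|\le1 .
\end{equation}
\end{proposition}

\subsection{Proof of Theorems \ref{T1}--\ref{T4} assuming Proposition \ref{pathwise}}

Let $u_\kappa=\Theta(v+z)$, with $v$ from Proposition \ref{pathwise}. In the additive case, add the identity $\langle z(t),\varphi\rangle+\int_0^t\langle Az,\varphi\rangle\,d\tau=\langle B_t,\varphi\rangle$ to \eqref{weak}. In the multiplicative case, apply the product rule to $\Theta\langle v,\varphi\rangle$, using $d\Theta=\Theta\,dB$ and the fact that $\langle v,\varphi\rangle$ is adapted and $C^1$ in time. Either way we obtain the identity required in Definition \ref{def:global}. Also $\sup_{[0,t]}\|u_\kappa\|_{H^\gamma}\le C'Z_t^5$. By Lemma \ref{noise}, $u_\kappa$ is a global solution starting from $\uin$.

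\begin{proof}[Proof of Theorems \ref{T2} and \ref{T4}]
In both cases $\mathbf E\,\Theta(T)=1$ and $\mathbf E[\Theta(T)z(T)]=0$. Hence \eqref{vbounds} gives
\[
\big|\mathbf E\langle u_\kappa(T),\eta\rangle-\kappa\big|\le1 .
\]
So the random variables $u_\kappa(T)$, $\kappa\in3\Z$, have pairwise different laws. The law of each $u_\kappa$ is a martingale solution by Section \ref{sec:prelim}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T3}]
Let $Q$ be the right-hand side of \eqref{growth1} or \eqref{growth2}. Choose $L>1$ so that the event $\{\sup_{[0,T]}(\|z\|_2+\Theta^{-1})<L\}$ has probability greater than $\iota$. Take $u=u_\kappa$ with $\kappa=LQ+L+2$. Then choose $L'>\|\uin\|_{H^\gamma}$ so that the intersection of this event with $\{\sup_{[0,T]}\|u\|_{H^\gamma}<L'\}$ still has probability greater than $\iota$. Set
\[
\mathfrak t=T\wedge\inf\big\{t\ge0:\ \|z(t)\|_2+\Theta(t)^{-1}\ge L\ \text{ or }\ \|u(t)\|_{H^\gamma}\ge L'\big\}.
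\]
All the processes involved are continuous and adapted, so $\mathfrak t$ is a positive stopping time and \eqref{bounded} holds. On $\{\mathfrak t\ge T\}$,
\[
\|u(T)\|_2\ge\Theta(T)\langle v(T)+z(T),\eta\rangle\ge L^{-1}(\kappa-1-L)>Q.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{pathwise} assuming Proposition \ref{step}}\label{sec:iteration}

Call an adapted process $v$ \emph{admissible} if each of its paths is a smooth divergence-free field on $[0,\infty)\times\T^3$, with spatial mean constant in time, and $F(v)(0)=0$. In that case $F(v)$ is adapted, divergence-free and of mean zero.

\begin{proposition}\label{step}
There are $p\in(1,2)$, integers $J,N_*\ge2$ and a constant $C$, all depending only on $m$, with the following property. Let $N\ge N_*$ be an integer, and let $v$ be admissible with $\|v\|_{C^5}\le N$ for all $\omega$. Then there is $w$ such that $v+w$ is admissible, $w(0)=0$, and for all $\omega$ and all $t\ge0$,
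\begin{gather}
\|v+w\|_{C^5}\le N^J,\qquad \|w(t)\|_1\le N^{-1},\label{stepa}\\
\|w(t)\|_2^2\le CZ_t\|F(v)(t)\|_{-1,p}+CZ_t^8N^{-1},\label{stepb}\\
\|F(v+w)(t)\|_{-1,p}\le CZ_t^7N^{-1}.\label{stepc}
\end{gather}
\end{proposition}

Note that $F(v)$ is not assumed to be small. We fix $\gamma=1/(8J^2)$.

\begin{proof}[Proof of Proposition \ref{pathwise}]
Take $\chi,\zeta\in C_c^\infty(\R)$ with $\chi(0)=\zeta(0)=\zeta'(0)=0$ and $\chi'(0)=1$, and set
\[
v_0(t)=\uin-\chi(t)\big(A\uin+\PP\dv(\uin\otimes\uin)\big)+\zeta(t)\eta .
\]
This field is admissible, and we can choose $\zeta(T)$ so that $\langle v_0(T),\eta\rangle=\kappa$. Fix an integer $N_0\ge\max\{N_*,\|v_0\|_{C^5}\}$ and let $N_{q+1}=N_q^J$. Applying Proposition \ref{step} with $N=N_0,N_1,\dots$ gives admissible processes $v_q$ with $v_q(0)=\uin$ and $\|v_q\|_{C^5}\le N_q$.

For $q\ge1$, the bounds \eqref{stepa}--\eqref{stepc} yield
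\[
\|(v_{q+1}-v_q)(t)\|_2\lesssim Z_t^4N_{q-1}^{-1/2},\qquad \|(v_{q+1}-v_q)(t)\|_{H^1}\lesssim N_{q+1}=N_{q-1}^{J^2}.
\]
Since $\gamma J^2-\frac{1-\gamma}2\le-\frac14$, interpolation gives $\|(v_{q+1}-v_q)(t)\|_{H^\gamma}\lesssim Z_t^4N_{q-1}^{-1/4}$. Hence, for every $\omega$, the sequence $v_q$ converges in $H^\gamma$, locally uniformly in time. The limit $v$ is continuous and adapted, and $\|v(t)\|_{H^\gamma}\lesssim N_1Z_t^4$.

The left-hand side of \eqref{weak} for $v_q$ equals $\int_0^t\langle F(v_q),\varphi\rangle\,d\tau$, which tends to zero by \eqref{stepc}. So $v$ satisfies \eqref{weak}. Finally, \eqref{stepa} gives $\|v(T)-v_0(T)\|_1\le\sum_qN_q^{-1}\le1$, which implies the second bound in \eqref{vbounds}.
\end{proof}

\subsection{Proof of Proposition \ref{step}}

In this subsection implicit constants depend only on $m$. Spatial norms are evaluated at an arbitrary time $t\ge0$, and $Z=Z_t$. Sums run over the six directions
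\[
\xi\in\Lambda=\{e_i\pm e_j:\ 1\le i<j\le3\},
\]
where $e_1,e_2,e_3$ is the standard basis of $\R^3$.

\subsubsection{Choice of parameters}
Let $s=\max\{1,2m-1\}$. The hypothesis $m<\frac54$ says that $s<\frac32$. Define
\begin{equation}\label{param}
\Gamma=N^{342},\qquad n=\Gamma^2N^3,\qquad \lambda=n^{\frac7{3-2s}},\qquad D=n\lambda^s,\qquad \mu=nD .
\end{equation}
The number $\Gamma$ will bound the derivatives of the amplitudes. The jets will have period $2\pi/n$, width $1/\lambda$, height $D$ and speed of order $\mu$. Each parameter is a power of $N$ with exponent depending only on $m$. We can therefore define $p=p(m)\in(1,2)$ by
\begin{equation}\label{p}
D^{2-2/p}=N .
\end{equation}
We will repeatedly use that $\Gamma N/n\le\Gamma^2N/n=N^{-2}$. The following lemma is proved in Subsection \ref{sec:jets}.

\begin{lemma}[Jets]\label{jets}
For large $N$ there are deterministic smooth functions $g_\xi:\R\times\T^3\to\R$, $\xi\in\Lambda$, with
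\begin{equation}\label{jet0}
\partial_tg_\xi=\mu\,\partial_\xi g_\xi,\qquad g_\xi g_{\xi'}=0\quad(\xi\ne\xi'),
\end{equation}
such that, for $0\le j\le7$ and $1<r<\infty$,
\begin{align}
\|\nabla^jg_\xi\|_r+D^{-1}\|\nabla^j(g_\xi^2)\|_r&\lesssim_r\lambda^jD^{1-2/r}\qquad(\text{also for }r=\infty),\label{jet1}\\
\|g_\xi\|_{-1,r}+\|\partial_\xi g_\xi\|_{-1,r}&\lesssim_r n^{-2}D^{1-2/r},\label{jet2}\\
\|g_\xi^2-1\|_{-1,r}&\lesssim_r n^{-1}D^{2-2/r}.\label{jet3}
\end{align}
\end{lemma}

\subsubsection{Truncation and mollification}
Put $R=\nabla\Delta^{-1}F(v)+(\nabla\Delta^{-1}F(v))^{T}$. As $F(v)$ is divergence-free and has mean zero, $\dv R=F(v)$. The six matrices $\xi\otimes\xi$ form a basis of the symmetric matrices, and their sum is $4\,\mathrm{Id}$. Write $R=\sum R_\xi\,\xi\otimes\xi$ and set
\[
c_\xi=\max_{\xi'\in\Lambda}R_{\xi'}-R_\xi\ \ge0 .
\]
Then $R+\sum c_\xi\,\xi\otimes\xi$ is a scalar function times $\mathrm{Id}$, and $\PP$ annihilates its divergence. Together with (F1), this gives
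\begin{equation}\label{c}
F(v)=-\PP\dv\sum c_\xi\,\xi\otimes\xi,\qquad \|c_\xi\|_1\lesssim\|F(v)\|_{-1,p}.
\end{equation}

Because $H^2$ is an algebra and $\|v\|_{C^5}\le N$, formula \eqref{F} shows that the norm of $F(v)$ in $C^{1/6}([0,t];H^1)$ is $\lesssim Z^3N^2$. The same bound holds for $R$ in $C^{1/6}([0,t];H^2)$. Since $R(0)=0$, we may extend $c_\xi$ and $\sqrt{c_\xi/\Theta}$ by zero to negative times. Let $\|\cdot\|_{C^\theta_t}$ denote the space-time H\"older norm on $(-\infty,t]\times\T^3$. Using $H^2\subset C^{1/2}$ and $|\sqrt\alpha-\sqrt\beta|\le|\alpha-\beta|^{1/2}$, we get
\begin{equation}\label{holder}
\|c_\xi\|_{C^{1/6}_t}\lesssim Z^3N^2,\qquad \big\|\sqrt{c_\xi/\Theta}\big\|_{C^{1/12}_t}\lesssim Z^2N .
\end{equation}

Let $\varrho_\ell$ be a non-negative space-time mollifier at scale $\ell=N^{-48}$, supported in $\{0<t<\ell,\ |x|<\ell\}$. For $f\ge0$ define
\[
Sf=\varrho_\ell*\min\{f,N^6\}.
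\]
Since $0\le f-\min\{f,N^6\}\le N^{-6}f^2$ and $\ell^{1/12}=N^{-4}$,
\begin{equation}\label{S}
\|(Sf-f)(t)\|_\infty\lesssim N^{-4}\|f\|_{C^{1/12}_t}+N^{-6}\|f\|_{C^{1/12}_t}^2 .
\end{equation}
Our amplitudes are
\[
a_\xi=S\sqrt{c_\xi/\Theta},\qquad b_\xi=Sc_\xi .
\]
They are smooth. By the choice of the support of $\varrho_\ell$, they are adapted and vanish for $t\le0$. Thanks to the truncation, they obey a bound that does not involve the noise:
\begin{equation}\label{amp1}
\|a_\xi\|_{C^7}+\|b_\xi\|_{C^7}\lesssim N^6\ell^{-7}=\Gamma .
\end{equation}
By \eqref{holder} and \eqref{S} we have, pointwise at time $t$,
\[
|b_\xi-c_\xi|\lesssim Z^6N^{-2},\qquad \big|a_\xi-\sqrt{c_\xi/\Theta}\big|\lesssim Z^4N^{-3},\qquad a_\xi+\sqrt{c_\xi/\Theta}\lesssim Z^2N .
\]
Multiplying the last two bounds and using $\Theta\le Z$, we conclude that
\begin{equation}\label{amp2}
\|\Theta a_\xi^2-c_\xi\|_\infty+\|b_\xi-c_\xi\|_\infty\lesssim Z^7N^{-2}.
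\end{equation}

\subsubsection{Perturbation}
Define
\[
X=\sum a_\xi g_\xi\,\xi,\qquad Y=-\mu^{-1}\sum b_\xi(g_\xi^2-1)\,\xi,\qquad w=\PP(X+Y).
\]
The field $w$ is adapted, smooth, divergence-free and of mean zero, and it vanishes for $t\le0$. Thus $w(0)=\partial_tw(0)=0$, and $v+w$ is admissible.

By \eqref{jet0}, \eqref{jet1} and \eqref{amp1}, $\|X+Y\|_{C^7}\lesssim\Gamma D(\mu\lambda)^7$. As $\PP$ is bounded on $H^2\subset C^0$, the same bound holds for $\|w\|_{C^5}$. This bound is a fixed power of $N$, so the first inequality in \eqref{stepa} holds for a suitable $J$ and all large $N$.

Next, \eqref{jet1}, \eqref{amp1} and $\mu=nD$ give, for $j\in\{0,2\}$ and $r\in\{p,2p\}$,
\begin{equation}\label{XY}
\|X\|_{j,r}+n\|Y\|_{j,r}\lesssim\Gamma\lambda^jD^{1-2/r}.
\end{equation}
By interpolation (F2), \eqref{param} and \eqref{p},
\begin{equation}\label{wsp}
\|w\|_{s,p}\lesssim\Gamma\lambda^sD^{1-2/p}=\Gamma N/n\le N^{-2}.
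\end{equation}
For large $N$ this implies the second inequality in \eqref{stepa}.

We now compare $w$ with $X$. Note that $\dv X=\sum(g_\xi\partial_\xi a_\xi+a_\xi\partial_\xi g_\xi)$ and $D^{1-1/p}=N^{1/2}$. The formula for $\PP$, together with (F1), (F3), \eqref{jet2} and \eqref{XY}, gives
\[
\|w-X\|_{2p}\lesssim\|Y\|_{2p}+\|X\|_{-1,2p}+\|\dv X\|_{-1,2p}\lesssim n^{-1}\Gamma N^{1/2}.
\]
Since $\|X\|_{2p}\lesssim\Gamma N^{1/2}$ by \eqref{XY}, H\"older's inequality yields
\begin{equation}\label{quad}
\|w\otimes w-X\otimes X\|_p\lesssim\Gamma^2N/n=N^{-2}.
\end{equation}
By \eqref{jet0}, $X\otimes X=\sum a_\xi^2g_\xi^2\,\xi\otimes\xi$. Taking traces in \eqref{quad} and integrating, we find
\[
\|w\|_2^2\lesssim N^{-2}+\sum\|a_\xi\|_2^2+\sum\big|\langle g_\xi^2-1,a_\xi^2\rangle\big| .
\]
The last sum is $\lesssim\Gamma^2N/n=N^{-2}$ by \eqref{jet3} and \eqref{amp1}. By \eqref{amp2} and $\Theta^{-1}\le Z$, we have $\|a_\xi\|_2^2\lesssim Z\|c_\xi\|_1+Z^8N^{-2}$. In view of \eqref{c}, this proves \eqref{stepb}.

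\subsubsection{Reynolds stress}
Let $U=v+z$. From \eqref{F} and \eqref{c},
\[
F(v+w)=Aw+\PP\Big[\partial_tX+\partial_tY+\dv\Big(\Theta\,(w\otimes w+w\otimes U+U\otimes w)-\sum c_\xi\,\xi\otimes\xi\Big)\Big].
\]
The coefficient of $\xi\otimes\xi$ in $\Theta X\otimes X-\sum c_\xi\,\xi\otimes\xi$ is
\[
\Theta a_\xi^2g_\xi^2-c_\xi=b_\xi(g_\xi^2-1)+(\Theta a_\xi^2-b_\xi)g_\xi^2+(b_\xi-c_\xi).
\]
The corrector $Y$ is designed for the first term on the right. Indeed, $\partial_t(g_\xi^2)=\mu\,\partial_\xi(g_\xi^2)$, so the derivatives falling on $g_\xi^2$ cancel and
\[
\partial_tY+\dv\sum b_\xi(g_\xi^2-1)\,\xi\otimes\xi=\sum(g_\xi^2-1)(\partial_\xi b_\xi-\mu^{-1}\partial_tb_\xi)\,\xi=:O .
\]
Therefore
\begin{equation}\label{newF}
F(v+w)=Aw+\PP\big(\partial_tX+O+\dv\widetilde R\big),
\end{equation}
where
\begin{align*}
\widetilde R={}&\sum\big[(\Theta a_\xi^2-b_\xi)g_\xi^2+b_\xi-c_\xi\big]\,\xi\otimes\xi\\
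&+\Theta\,(w\otimes w-X\otimes X)+\Theta\,(w\otimes U+U\otimes w).
\end{align*}

We bound the four terms of \eqref{newF}. Since $s\ge2m-1$, (F1) and \eqref{wsp} give
\[
\|Aw\|_{-1,p}\lesssim\|w\|_{s,p}\lesssim N^{-2}.
\]
We have $\partial_tX=\sum(g_\xi\partial_ta_\xi+\mu a_\xi\partial_\xi g_\xi)\,\xi$. So (F3), \eqref{amp1} and \eqref{jet2} give
\[
\|\partial_tX\|_{-1,p}\lesssim\Gamma\mu n^{-2}D^{1-2/p}=\Gamma N/n\le N^{-2}.
\]
In the same way, (F3), \eqref{amp1} and \eqref{jet3} give
\[
\|O\|_{-1,p}\lesssim\Gamma N/n\le N^{-2}.
\]
Finally, $\|g_\xi^2\|_p\lesssim N$ by \eqref{jet1} and \eqref{p}, and $\|U\|_\infty\lesssim ZN$. Applying \eqref{amp2}, \eqref{quad} and \eqref{wsp} to the three parts of $\widetilde R$, in this order, we obtain
\[
\|\dv\widetilde R\|_{-1,p}\lesssim\|\widetilde R\|_p\lesssim Z^7N^{-1}+ZN^{-2}+Z^2N^{-1}.
\]
As $\PP$ is bounded on $W^{-1,p}$, these four bounds prove \eqref{stepc}. This completes the proof of Proposition \ref{step}. \qed

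\section{Appendix}

\subsection{Past results}\label{sec:past}
Let $1<r<\infty$. We use the following classical facts on $\T^3$; see \cite{G14,ST87} for (F1)--(F3).
\begin{enumerate}
\item[(F1)] By the Mikhlin multiplier theorem, $\PP$ is bounded on every $W^{s,r}$. The maps $\nabla:L^r\to W^{-1,r}$ and $\nabla\Delta^{-1}:W^{-1,r}\to L^r$ are bounded, and so is $A:W^{s,r}\to W^{-1,r}$ when $s\ge2m-1$. For $j\in\mathbb N$, the norm $\|f\|_{j,r}$ is equivalent to $\sum_{i\le j}\|\nabla^if\|_r$.
\item[(F2)] $\|f\|_{s,r}\lesssim\|f\|_r^{1-s/2}\|f\|_{2,r}^{s/2}$ for $0\le s\le2$.
\item[(F3)] $W^{-1,r}$ is the dual of $W^{1,r'}$, where $\frac1r+\frac1{r'}=1$. Hence, by the product rule, $\|af\|_{-1,r}\lesssim\|a\|_{C^1(\T^3)}\|f\|_{-1,r}$.
\item[(F4)] $H^2$ is an algebra and embeds in $C^{1/2}$.
\end{enumerate}
We also use Kolmogorov's criterion in the following form (see \cite[Chapter 3]{DZ14}). Suppose a Hilbert-valued process with $f(0)=0$ satisfies $\mathbf E\|f(t)-f(\tau)\|^k\le C_k|t-\tau|^{k/5}$ on $[0,T]$ for all $k\in\mathbb N$. Then it has a version whose $C^{1/6}([0,T])$ norm has moments of every order.

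\subsection{Proof of Lemma \ref{jets}}\label{sec:jets}
By \eqref{param}, $\lambda\ge n^7$ and $D^2=\lambda^3n^{-5}$. Choose points $x_\xi$ so that the closed geodesics $x_\xi+\R\xi$ of $\T^3$ are pairwise disjoint. This is possible because two of them meet only if $x_\xi-x_{\xi'}$ lies in the null set $\R\xi+\R\xi'+2\pi\Z^3$.

Fix $\phi\in C_c^\infty(\R^3)$, supported in the unit ball, with $\int(\partial_2\phi)^2=(2\pi)^3$. For each $\xi$ take an orthonormal basis $f_1=\xi/|\xi|,f_2,f_3$ of $\R^3$ and define
\begin{gather*}
\psi_\xi(x)=D\lambda^{-1}\phi\big(\lambda n^{-2}x\cdot f_1,\ \lambda x\cdot f_2,\ \lambda x\cdot f_3\big),\\
\Psi_\xi(t,x)=\sum_{k\in\Z^3}\psi_\xi\Big(x+\mu t\xi-\frac{x_\xi+2\pi k}{n}\Big),\qquad g_\xi=f_2\cdot\nabla\Psi_\xi .
\end{gather*}
Clearly $\partial_tg_\xi=\mu\partial_\xi g_\xi$. The function $\psi_\xi$ is supported in the ball of radius $n^2/\lambda\le n^{-5}$, so the terms of the sum have disjoint supports. Moreover, on the support of $\Psi_\xi$ the point $nx$ lies within $n^{-4}$ of the geodesic $x_\xi+\R\xi$. This gives \eqref{jet0} for large $N$.

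At each time, the support of $\Psi_\xi$ in $\T^3$ consists of $n^3$ pieces of volume $\lesssim n^2\lambda^{-3}$, so its measure is $\lesssim D^{-2}$. On it,
\[
|\nabla^jg_\xi|\lesssim\lambda^jD,\qquad |\Psi_\xi|+|\partial_\xi\Psi_\xi|\lesssim n^{-2}D .
\]
The first bound gives \eqref{jet1}. The second gives \eqref{jet2}, because $g_\xi$ and $\partial_\xi g_\xi$ are the derivatives of $\Psi_\xi$ and $\partial_\xi\Psi_\xi$ in the direction $f_2$.

Finally, $\int_{\T^3}g_\xi^2=n^3D^2n^2\lambda^{-3}\int(\partial_2\phi)^2=(2\pi)^3$. Divide $\T^3$ into $n^3$ cubes $I$ of side $2\pi/n$. By periodicity, $g_\xi^2-1$ has mean zero on each of them. Let $\varphi_I$ be the average over $I$ of a test function $\varphi$. The inequalities of H\"older and Poincar\'e give
\[
|\langle g_\xi^2-1,\varphi\rangle|=\Big|\sum_I\int_I(g_\xi^2-1)(\varphi-\varphi_I)\,dx\Big|\lesssim n^{-1}\|g_\xi^2-1\|_r\|\nabla\varphi\|_{r'} .
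\]
Since $\|g_\xi^2-1\|_r\lesssim D^{2-2/r}$ by \eqref{jet1}, this is \eqref{jet3}. \qed

\subsection{Proof of Lemma \ref{noise}}\label{sec:noise}
Fix $T>0$. In the multiplicative case, for $t,\tau\in[0,T]$,
\[
|\Theta^{\pm1}(t)-\Theta^{\pm1}(\tau)|\le e^{T+\sup_{[0,T]}|B|}\big(|B_t-B_\tau|+|t-\tau|\big).
\]
The claim follows because $e^{\sup_{[0,T]}|B|}$ and $\|B\|_{C^{1/6}([0,T])}$ have moments of every order.

In the additive case, let $(\varphi_k)$ be a real orthonormal basis of $L^2_\sigma$ with $-\Delta\varphi_k=\nu_k\varphi_k$, and put $\theta_k=\|G^*\varphi_k\|^2$. By \eqref{trace}, $\sum_k(1+\nu_k)^{5/2-m}\theta_k<\infty$. The three modes with $\nu_k=0$ are Brownian motions. For the others, let $\alpha=\nu_k^m$ and $\delta>0$. It\^o's isometry gives
\[
\mathbf E\langle z(t+\delta)-z(t),\varphi_k\rangle^2\le\theta_k\frac{(1-e^{-2\alpha\delta})+(1-e^{-\alpha\delta})^2}{2\alpha}=\theta_k\frac{1-e^{-\alpha\delta}}{\alpha}\le\theta_k\,\delta^{2/5}\alpha^{-3/5}.
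\]
Since $2-\frac{3m}5\le\frac52-m$, summation yields $\mathbf E\|z(t+\delta)-z(t)\|_{H^2}^2\lesssim_{T}\delta^{2/5}$ for $\delta\le T$. The increments are Gaussian, so all their moments are controlled by the second. Kolmogorov's criterion finishes the proof. \qed

\end{document}
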